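\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\uY}{\underline Y}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\vd}{v^\bullet}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\IBD}{\mathsf{IBD}}
\newcommand{\BHP}{\mathsf{BHP}}
\newcommand{\ICRT}{\mathsf{ICRT}}
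\newcommand{\UIHPQ}{\mathsf{UIHPQ}}

\title{A short proof of the classification of scaling limits of uniform quadrangulations with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baur, Miermont and Ray showed that the non-compact scaling limits of uniform quadrangulations with a boundary are the Brownian plane, the infinite-volume Brownian disks, the Brownian half-planes with skewness and the infinite continuum random tree. We give a short proof of their theorem in all regimes. The plane, the disks and the half-planes are deduced together from the convergence to compact Brownian disks, by deleting one first-passage piece from the contour function. The tree follows from a fourth moment bound.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this work is a short proof of the theorem of Baur, Miermont and Ray~\cite{BMR} that lists the non-compact scaling limits of uniform quadrangulations with a boundary.

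A planar map is a finite connected multigraph drawn on the sphere without crossings, up to orientation-preserving homeomorphisms. It is a quadrangulation with a boundary if all faces have degree four, apart from a distinguished external face whose contour need not be simple. Our maps are rooted at an oriented edge of the external face, and the origin of this edge is denoted by $\rho$. We write $Q_n^\sigma$ for a uniform such map with $n$ inner faces and an external face of degree $2\sigma$. The problem is to find the limit of $Q_n^{\sigma_n}$, seen from $\rho$, when the graph distance $\dgr$ is divided by a sequence $a_n\to\infty$.

If $a_n$ has the order of the diameter, the limit is compact. Le Gall~\cite{LG} and Miermont~\cite{Mi} obtained the Brownian map for quadrangulations of the sphere. With a boundary, Bettinelli~\cite{Be} and Bettinelli and Miermont~\cite{BM} found the Brownian map, the Brownian disks or the continuum random tree, according to the limit of $\sigma_n/\sqrt n$. Smaller scalings lead to non-compact limits. For quadrangulations of the sphere, Curien and Le Gall~\cite{CLG} obtained the Brownian plane, and all regimes with a boundary were settled in~\cite{BMR}. Gwynne and Miller~\cite{GM} independently treated the uniform infinite half-planar quadrangulation $\UIHPQ$, and Baur and Richier~\cite{BR} its skewed versions. Le Gall and Riera~\cite{LGR} later gave a common construction of the plane, the infinite-volume disk and the unskewed half-plane. We know of no other proof of the whole classification.

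The proof in~\cite{BMR} takes the regimes one at a time. It uses several comparison lemmas for conditioned forests, a local limit theorem for moderate deviations, the theorem of~\cite{CLG}, the $\UIHPQ$ as an intermediate model, two separate couplings in the continuum, and a tightness argument for the tree regime. We replace these by three observations.

\begin{enumerate}
\item Delete from the contour function of the coding forest one passage from a level $x$ down to a level $h$. What remains has an explicit density that depends only on its duration (Lemma~\ref{lem:window}). One formula covers the plane, the disks and all half-planes, both for maps and in the continuum.
\item A short path cannot leave a contour interval that is sealed off by low labels (Lemma~\ref{lem:barrier}). This localizes distances in all models at once.
\item The fourth moment of the largest label in a tree is at most linear in the size of the tree. Sizes add up to $n$, so exchangeability alone makes the trees negligible in the tree regime.
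\end{enumerate}

Several ideas come from earlier work. Comparing a non-compact model with a large compact one near the root is the strategy of~\cite{CLG,BMR,GM}; a related restriction method appears in~\cite{BCFS}. Densities of initial pieces of the forest, and their link with Girsanov's formula, are used in~\cite{BMR} for the half-planes. Lemma~\ref{lem:barrier} is a form of the cactus bound~\cite{CLM}. That the boundary labels alone produce the tree is the mechanism of~\cite{Be,BMR,Ma}. Our contribution is the choice of the deleted piece, which merges the regimes, together with the direct use of Lemma~\ref{lem:barrier} and the moment argument.

As in~\cite{BMR}, the deep input is the convergence to compact Brownian disks (Theorem~\ref{thm:compact}). Beyond this we need the bijection of Bouttier, Di Francesco and Guitter~\cite{BDG}, a moment bound of Chassaing and Schaeffer~\cite{CS}, and classical facts on random walks and Brownian motion. No theorem or lemma of~\cite{BMR} or~\cite{CLG} is used. The paper~\cite{BMR} also determines the topology of the limit spaces, which we do not revisit.

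Section~\ref{sec:def} defines the limit spaces and Section~\ref{sec:results} states the results. Section~\ref{sec:encoding} recalls the encoding and the two quoted results. Section~\ref{sec:aux} contains three lemmas, from which the proofs follow in Section~\ref{sec:proofs}.

\subsection{Overview of the regimes}\label{sec:overview}

We write $u_n\ll v_n$ if $u_n/v_n\to0$. The following are Theorems~3.1--3.5 of~\cite{BMR}. Each line gives the limit in distribution of $(V(Q_n^{\sigma_n}),a_n^{-1}\dgr,\rho)$ in the local Gromov--Hausdorff topology. Here $L,\theta\in(0,\infty)$.

\begin{mdframed}
\begin{itemize}
\item[(i)] $\BP$, if $\sqrt{\sigma_n}\ll a_n\ll n^{1/4}$.
\item[(ii)] $\IBD_L$, if $1\ll\sigma_n\ll\sqrt n$ and $a_n\sim(4/9)^{1/4}\sqrt{\sigma_n/L}$.
\item[(iii)] $\BHP_0$, if $1\ll a_n\ll\min\{\sqrt{\sigma_n},\sqrt{n/\sigma_n}\}$.
\item[(iv)] $\BHP_\theta$, if $\sqrt n\ll\sigma_n\ll n$ and $a_n\sim2\sqrt{\theta n/(3\sigma_n)}$.
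\item[(v)] $\ICRT$, if $\max\{1,\sqrt{n/\sigma_n}\}\ll a_n\ll\sqrt{\sigma_n}$.
\end{itemize}
\end{mdframed}

In (i) the sequence $\sigma_n$ may be bounded, and in (v) it may grow faster than $n$. All five statements are contained in Theorem~\ref{thm:main}.

\section{Definitions}\label{sec:def}

\subsection{Metric spaces coded by real functions}

Let $I$ be one of three ordered sets: an interval $[0,T]$; the line $\R$; or the half-line $[0,\infty)$ \emph{followed by} the half-line $(-\infty,0^-]$, where $0^-$ is a second copy of $0$. Intervals of $I$ and the words ``first'' and ``last'' refer to this order. Gluing the two extreme elements of $I$, if they exist, turns $I$ into a circle or a line. An \emph{arc} is a compact interval of this circle or line.

We are given a random contour function $Y$ on $I$ and an independent boundary process $\beta$. Put
\begin{equation}\label{eq:sim}
\uY_t=\inf_{s\le t}Y_s,\qquad\text{and for }s\le t,\quad s\sim t\iff Y_s=Y_t=\inf_{[s,t]}Y.
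\end{equation}
Given $(Y,\beta)$, let $Z$ be the continuous centered Gaussian process with covariance $\inf_{[s,t]}(Y-\uY)$ for $s\le t$. The \emph{label function} is
\begin{equation}\label{eq:W}
W_t=\beta(Y_0-\uY_t)+Z_t.
\end{equation}
Almost surely, $Z$ vanishes wherever $Y=\uY$, and $W$ is constant on each class of $\sim$.

A \emph{chain} from $s$ to $t$ is a finite sequence of arcs $A_1,\dots,A_k$, where $A_i$ has endpoints $s_i,t_i$, such that $s_1=s$, $t_k=t$ and $t_i\sim s_{i+1}$. Its \emph{length} is
\[
\sum_{i=1}^k\Big(W_{s_i}+W_{t_i}-2\min_{A_i}W\Big).
\]
Let $D(s,t)$ be the infimum of these lengths. The space coded by $(Y,\beta,Z)$ is the quotient $I/\{D=0\}$, with metric $D$, pointed at the class of $0$.

\subsection{Limit random metric spaces}

All Bessel processes and bridges below have dimension three.

\paragraph{Brownian disk $\BD_{T,L}$, $T>0$, $L\ge0$.}
Here $I=[0,T]$, and $Y$ is a Bessel bridge from $L$ to $0$. For $L>0$ this is Brownian motion started at $L$ and conditioned to first hit $0$ at time $T$. For $L=0$ it is a Brownian excursion, and $\BD_{T,0}$ is the Brownian map. The process $\beta$ is $\sqrt3$ times a Brownian bridge of duration $L$, extended periodically, with $\beta=0$ if $L=0$.

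\paragraph{Infinite-volume Brownian disk $\IBD_L$, $L\ge0$, and Brownian plane $\BP$.}
Here $I$ is of the third kind, and $(Y_t)_{t\ge0}$ and $(Y_{-t})_{t\ge0}$ are independent Bessel processes started at $L$ and at $0$. The process $\beta$ is as for $\BD_{T,L}$. The Brownian plane is $\BP=\IBD_0$.

\paragraph{Brownian half-plane $\BHP_\theta$, $\theta\ge0$.}
Here $I=\R$. Let $X,X'$ be independent Brownian motions with drift $-\theta$ started at $0$, and put $Y_t=X_t$ and $Y_{-t}=X'_t-2\min_{[0,t]}X'$ for $t\ge0$. The process $\beta$ is $\sqrt3$ times a two-sided Brownian motion.

\paragraph{Infinite continuum random tree $\ICRT$.}
For a continuous function $f$ on $\R$ and $s\le t$, put $d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f$. Aldous's tree~\cite{Al} is the quotient $\R/\{d_B=0\}$, pointed at the class of $0$, where $B$ is a two-sided Brownian motion. By scaling, multiplying $B$ by a positive constant does not change its law.

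\begin{remark}
These are the spaces of~\cite[Section 2.3]{BMR}; only $\IBD_L$ is written differently. By Williams' decomposition~\cite[VI.3]{RY}, the minimum of $(Y_t)_{t\ge0}$ is uniform on $[0,L]$. The process is a Brownian motion until it reaches this level, and a shifted Bessel process from $0$ afterwards. At its last passage at the same level, $(Y_{-t})_{t\ge0}$ splits into a time-reversed Brownian motion and another shifted Bessel process~\cite[VII.4]{RY}. These four pieces make up the contour process of~\cite{BMR}, which is thus our $Y-L$ on the positive half-line and our $Y$ on the negative one. The shift by $L$ is to be undone when heights on the two half-lines are compared, as in the coupling of~\cite[Section 6.6]{BMR}.
\end{remark}

\subsection{Notion of convergence}

For a pointed metric space $E$, let $B_r(E)$ be the closed ball of radius $r$ around the base point. We write $E_n\to E$ if, for every $r>0$, the ball $B_r(E_n)$ converges in distribution to $B_r(E)$ for the pointed Gromov--Hausdorff distance $\dgh$. For boundedly compact length spaces, and for graphs whose edge lengths tend to $0$, this is convergence in distribution in the local Gromov--Hausdorff topology~\cite[Chapter 8]{BBI}.

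We recall a standard estimate. Let each of $E,E'$ be such a length space, or the vertex set of a connected graph with edge length at most $\eps$. Let $\cR\subset E\times E'$ contain the pair of base points, and assume that its projections contain $B_r(E)$ and $B_r(E')$. Then
\begin{equation}\label{eq:GH}
\dgh\big(B_r(E),B_r(E')\big)\le2(\dis\cR+\eps),
\end{equation}
where $\dis\cR=\sup\{|d(u,v)-d'(u',v')|:(u,u'),(v,v')\in\cR\}$. Indeed, a partner of a point of one ball can be moved along a geodesic into the other ball by at most $\dis\cR+\eps$. This yields a correspondence between the balls with distortion at most $3\dis\cR+2\eps$.

In particular, pointed Gromov--Hausdorff convergence implies convergence of balls, and moving the base point along one edge does not affect a scaling limit.

\section{Main results}\label{sec:results}

\subsection{Scaling limits of quadrangulations with a boundary}

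It is convenient to allow any number of faces. Let $m_n,\sigma_n$ be positive integers, let $a_n\to\infty$, and put
\[
\bQ_n=\big(V(Q_{m_n}^{\sigma_n}),a_n^{-1}\dgr,\rho\big),\qquad c_n=\tfrac32a_n^2,\qquad T_n=\frac{2m_n}{c_n^2},\qquad L_n=\frac{\sigma_n}{c_n}.
\]
Thus $T_n$ and $L_n$ are the rescaled volume and perimeter.

\begin{defn}
A sequence $(\bQ_n)$, or a sequence of disks $(\BD_{T_n,L_n})$, has \emph{type} $(L,\theta)\in[0,\infty]^2$ if
\[
T_n+L_n\to\infty,\qquad L_n\to L,\qquad L_n/T_n\to\theta.
\]
\end{defn}

Necessarily $\theta=0$ or $L=\infty$, and $\theta<\infty$ forces $T_n\to\infty$. To the possible types we attach the spaces
\[
\cX_{L,0}=\IBD_L\ \ (L<\infty),\qquad\cX_{\infty,\theta}=\BHP_\theta\ \ (\theta<\infty),\qquad\cX_{\infty,\infty}=\ICRT.
\]

\begin{thm}\label{thm:main}
If $(\bQ_n)$ has type $(L,\theta)$, then $\bQ_n\to\cX_{L,\theta}$.
\end{thm}

For $m_n=n$ we have
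\[
T_n=\frac{8n}{9a_n^4},\qquad L_n=\frac{2\sigma_n}{3a_n^2},\qquad\frac{L_n}{T_n}=\frac{3a_n^2\sigma_n}{4n}.
\]
Hence the regimes (i)--(v) of Section~\ref{sec:overview} have types $(0,0)$, $(L,0)$, $(\infty,0)$, $(\infty,\theta)$ and $(\infty,\infty)$, respectively, and $a_n\to\infty$ in each of them.

\subsection{Couplings}

For $\theta<\infty$, the theorem rests on the next statement. In part (a) the maps are pointed as in Section~\ref{sec:BDG}, that is, at $\rho$ or at a neighbor of $\rho$.

\begin{prop}\label{prop:coupling}
Let $(L,\theta)$ be a type with $\theta<\infty$, and let $r>0$. In each of the following cases, the total variation distance between the laws of $B_r(E_n)$ and $B_r(E_n')$ tends to $0$.
\begin{itemize}
\item[(a)] $(E_n)$ and $(E_n')$ are sequences of rescaled quadrangulations of type $(L,\theta)$ with the same $a_n$, and with the same $\sigma_n$ if $L<\infty$.
\item[(b)] $E_n=\BD_{T_n,L_n}$ has type $(L,\theta)$, with $L_n=L$ if $L<\infty$, and $E_n'=\cX_{L,\theta}$.
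\end{itemize}
\end{prop}

\subsection{Limits of the Brownian disk and of the $\UIHPQ$}

Two further results of~\cite{BMR} come at no extra cost. The $\UIHPQ$ is the local limit of $Q_m^\sigma$ as $m\to\infty$ and then $\sigma\to\infty$, see~\cite{CM}.

\begin{corollary}\label{cor}
If $L_n>0$ and $(\BD_{T_n,L_n})$ has type $(L,\theta)$, then $\BD_{T_n,L_n}\to\cX_{L,\theta}$. If $a_n\to\infty$, then the $\UIHPQ$ with distances divided by $a_n$ converges to $\BHP_0$.
\end{corollary}

\section{Encoding of quadrangulations with a boundary}\label{sec:encoding}

\subsection{Forests and bridges}

Fix $m,\sigma\ge1$ and let $N=2m+\sigma$. A forest of $\sigma$ plane trees with $m$ edges in total is described by its contour function $Y$. This is a path with steps $\pm1$ that starts at $\sigma$ and first hits $0$ at time $N$. Its times, with $N$ glued to $0$, form a discrete circle and are called \emph{corners}. With the notation~\eqref{eq:sim}, the vertices of the forest are the classes of $\sim$, and the corner $t$ lies in the tree with index $\sigma-\uY_t$. Indices are read modulo $\sigma$.

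Each edge of the forest carries an increment in $\{-1,0,1\}$. We let $Z_t$ be the sum of the increments between the vertex of $t$ and the root of its tree. A \emph{bridge} is a $\sigma$-periodic integer sequence $\beta$ with $\beta(0)=0$ and steps at least $-1$. The labels $W$ are defined by~\eqref{eq:W}. They drop by at most $1$ from each corner to the next.

In a uniform triple $(Y,\beta,Z)$, the forest and the bridge are independent, and given both, the increments are independent and uniform. The path $Y$ is a simple random walk conditioned to first hit $0$ at time $N$. On $[0,\sigma]$, the bridge is a random walk with step law $\nu(k)=2^{-k-2}$, $k\ge-1$, conditioned to end at $0$. The law $\nu$ is centered and has variance $2$.

\subsection{The Bouttier--Di Francesco--Guitter bijection}\label{sec:BDG}

The \emph{successor} of a corner $t$ is the next corner around the circle with label $W_t-1$. Join every corner to its successor. If it has none, join it to an extra vertex $\vd$ with label $\min W-1$. These edges form a quadrangulation with $m$ inner faces and perimeter $2\sigma$, rooted at the vertex $\rho$ of the corner $0$.

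Let $\rho'$ be the vertex that follows $\rho$ along the boundary. The construction is a bijection onto the pairs (rooted quadrangulation, vertex $\vd$) in which $\rho'$ is closer to $\vd$ than $\rho$ is; see~\cite{BDG} and~\cite[Section 2]{Be}. Reflecting the sphere and moving the root to $\rho'$ maps these pairs bijectively onto the remaining ones. Moreover, all these maps have $m+\sigma+1$ vertices. A uniform triple therefore codes the metric space of $Q_m^\sigma$, with the base point moved along at most one edge. From now on we use this base point.

The successor chains of two corners $s$ and $t$ merge at the latest one unit below the minimal label of the arc $[s,t]$ from $s$ to $t$. This gives the usual bound
\begin{equation}\label{eq:upper}
\dgr(s,t)\le W_s+W_t-2\min_{[s,t]}W+2.
\end{equation}

\subsection{Two known results}

\begin{thm}[{\cite[Theorem 1]{BM}, \cite[Theorem 4]{Be}}]\label{thm:compact}
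If $a_n\to\infty$, $T_n\to T\in(0,\infty)$ and $L_n\to L\in[0,\infty)$, then $\bQ_n$ converges in distribution to $\BD_{T,L}$ for the pointed Gromov--Hausdorff distance.
\end{thm}

The references take $m_n=n$ and $T=1$; the form above follows by scaling and passing to subsequences. Their statements omit base points, but the correspondences in their proofs match them. For $L>0$ the pointed statement is also part of the stronger convergence proved in~\cite{GM}. It is this pointed form that serves as input in~\cite{BMR}.

Secondly, Chassaing and Schaeffer~\cite{CS} proved that the range of the labels of a uniform labeled tree with $k$ edges, divided by $k^{1/4}$, has bounded moments. In particular there is a constant $C$ such that, for such a tree and all $k\ge0$,
\begin{equation}\label{eq:moment}
\E\big[\max|Z|^4\big]\le Ck.
\end{equation}

\section{Auxiliary results}\label{sec:aux}

\subsection{Barriers}

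This subsection is deterministic. It applies both to the coded spaces of Section~\ref{sec:def} and to quadrangulations. In a quadrangulation, a \emph{chain} means a path, whose length is its number of edges. An edge not incident to $\vd$ is identified with the arc from a corner to its successor. On that arc, $W$ is at least the label of the successor.

The \emph{minimal label} of a chain is the minimum of $W$ over its arcs, or the label of $\vd$ if it visits $\vd$. In both settings, a chain from $s$ to $t$ with minimal label $w$ has length at least
\begin{equation}\label{eq:lower}
W_s+W_t-2w\ \ge\ W_s-w.
\end{equation}

An arc $J$ is a \emph{barrier at level} $\lambda$ if its two endpoints have labels at most $\lambda$, and so does every class of $\sim$ that meets both $J$ and its complement.

\begin{lemma}\label{lem:barrier}
Let $J$ be a barrier at level $\lambda$.
\begin{itemize}
\item[(a)] A chain that starts in $J$ and has minimal label larger than $\lambda$ uses only arcs contained in $J$.
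\item[(b)] If $0\in J$ and $\lambda<-3r$, then the ball of radius $r$ around $0$ is determined, as a pointed metric space, by the restrictions of $W$ and $\sim$ to $J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The chain avoids $\vd$, whose label is below $\lambda$. None of its arcs contains an endpoint of $J$, so each lies inside $J$ or outside $J$. It cannot pass from an inner arc to an outer arc, since the class through which it passes would have label at most $\lambda$.

(b) By~\eqref{eq:lower} and (a), chains from $0$ of length less than $-\lambda$ stay in $J$. So the points of the ball lie in $J$, they can be recognized using chains in $J$, and their labels are at least $-r$. Two such points are at distance at most $2r<-\lambda-r$. Again by~\eqref{eq:lower} and (a), all chains between them of length less than $-\lambda-r$ stay in $J$. Finally, the chains in $J$ and their lengths depend only on $W$ and $\sim$ restricted to $J$.
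\end{proof}

\subsection{Windows}\label{sec:window}

Fix a type $(L,\theta)$ with $\theta<\infty$, and a sequence of quadrangulations or of Brownian disks of this type. We treat both together, dropping the index $n$ as follows.
\begin{center}
\begin{tabular}{l|ccccl}
 & $a$ & $c$ & $\sigma$ & $N$ & ``the walk''\\\hline
quadrangulations & $a_n$ & $c_n$ & $\sigma_n$ & $2m_n+\sigma_n$ & simple random walk\\
Brownian disks & $1$ & $1$ & $L_n$ & $T_n$ & Brownian motion
\end{tabular}
\end{center}
For quadrangulations, $\sigma_n/(2m_n)=L_n/(c_nT_n)\to0$. So in both cases
\begin{equation}\label{eq:regime}
N/c^2\to\infty,\qquad\sigma/c\to L,\qquad c\sigma/N\to\theta.
\end{equation}

Fix an integer $H\ge2$, with $H>L$ if $L<\infty$, and put
\[
h=\lceil Hc\rceil,\qquad x=\begin{cases}Hh&\text{if }L<\infty,\\ \sigma-h&\text{if }L=\infty.\end{cases}
\]
We take $n$ so large that $\sigma<h<x$ in the first case and $h<x<\sigma$ in the second. Let $\kappa$ be the first time at which $Y=x$, and $\kappa'$ the first time after $\kappa$ at which $Y=h$. The \emph{window} is the pair of paths
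\[
w_1=(Y_t-Y_0)_{0\le t\le\kappa},\qquad w_2=(Y_{\kappa'+t})_{0\le t\le N-\kappa'}.
\]
It is undefined if $Y$ does not reach $x$, so its law is a sub-probability measure. Its \emph{duration} $\ell$ is the sum of the durations of $w_1$ and $w_2$.

The limit spaces have windows too, with $a=c=1$ and $\sigma=L$, and with $w_2$ running from time $\kappa'$ to time $0$. For $\IBD_L$ we define $\kappa$ and $\kappa'$ as above, and declare the window undefined unless $\kappa'$ lies in the negative half-line. For $\BHP_\theta$ we let $\kappa>0$ and $\kappa'<0$ be the first times at which $Y$ equals $-h$ and $h$.

Let $\mu$ be the law of a pair of independent paths $(w_1,w_2)$, where $w_2$ is the walk started at $h$ and stopped at $0$, and $w_1$ is as follows.
\begin{itemize}
\item If $L=\infty$, then $w_1$ is the walk started at $0$ and stopped at $-h$.
\item If $L<\infty$, then $\sigma+w_1$ is the walk started at $\sigma$, conditioned to hit $x$ before $0$, and stopped at $x$. In the continuum this is the Bessel process from $\sigma$ stopped at $x$, which also makes sense for $\sigma=0$.
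\end{itemize}
Note that $\mu$ does not depend on $N$, nor on $\sigma$ when $L=\infty$. Finally, put
\[
\psi(t)=\begin{cases}1-1/H&\text{if }L<\infty,\\ \exp(2\theta H-\theta^2t/2)&\text{if }L=\infty.\end{cases}
\]

\begin{lemma}\label{lem:window}
With respect to $\mu$, the law of the window has density $\psi(\ell/c^2)+o(1)$ as $n\to\infty$, uniformly on $\{\ell\le Mc^2\}$ for each fixed $M$. The window of $\cX_{L,\theta}$ has density exactly $\psi(\ell)$.
\end{lemma}

\begin{proof}
Let $p_t(\cdot)$ be the probability function, or density, of the walk at time $t$. By Kemperman's formula and its Brownian counterpart, the time needed to descend by $y$ has probability function, or density, $g_t(y)=(y/t)\,p_t(y)$.

Suppose $\sigma>0$, and run the walk from $\sigma$ until it hits $0$. It reaches $x$ with probability $\sigma/(x\vee\sigma)$. Given this, it consists of three independent pieces: $\sigma+w_1$, a passage from $x$ to $h$, and $w_2$. Conditioning on total duration $N$, we find that the window has density
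\begin{equation}\label{eq:density}
\frac{\sigma}{x\vee\sigma}\cdot\frac{g_{N-\ell}(x-h)}{g_N(\sigma)}
=\frac{x-h}{x\vee\sigma}\cdot\frac{N}{N-\ell}\cdot\frac{p_{N-\ell}(x-h)}{p_N(\sigma)}\qquad(\ell<N).
\end{equation}
For Brownian motion the conditioning is a Doob transform, and~\eqref{eq:density} follows by optional stopping at $\kappa$ and $\kappa'$. The right side remains correct for $\sigma=0$. To see this, replace the walk by It\^o's measure of positive excursions, normalized so that reaching $x$ has mass $1/x$. The duration then has density $p_N(0)/N$, and an excursion that reaches $x$ splits into the same three pieces~\cite[XII.4]{RY}.

The first factor on the right of~\eqref{eq:density} equals $1-1/H$ if $L<\infty$, and tends to $1$ if $L=\infty$. The second tends to $1$. For the third, write $x-h=\sigma-y$, so that $y=O(c)$, and $y=2h$ if $L=\infty$. Let $\tilde p$ be the analog of $p$ for the walk with drift $\delta=\sigma/N$. Then
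\[
\frac{p_{N-\ell}(\sigma-y)}{p_N(\sigma)}=\frac{\tilde p_{N-\ell}(\sigma-y)}{\tilde p_N(\sigma)}\times
\begin{cases}(1-\delta^2)^{\ell/2}\Big(\dfrac{1+\delta}{1-\delta}\Big)^{y/2}&\text{for the random walk,}\\[2mm]
\e^{\delta y-\delta^2\ell/2}&\text{for Brownian motion.}\end{cases}
\]
Under the drift $\delta$, the mean position at time $N$ is $\sigma$. The mean at time $N-\ell$ differs from $\sigma-y$ by $|y-\delta\ell|=O(c)=o(\sqrt N)$. So the ratio of the $\tilde p$'s tends to $1$. This is explicit for Brownian motion. For the random walk it is the de Moivre--Laplace local limit theorem, which holds uniformly in $\delta\in[0,1/2]$; the parities match automatically. Since $c\delta\to\theta$, the remaining factor is
\[
\exp\big(\theta y/c-\theta^2\ell/(2c^2)\big)+o(1).
\]
As $\theta=0$ when $L<\infty$, the first claim follows.

We turn to the limit spaces. By Williams' theorem~\cite[VII.4]{RY}, a Bessel process from $0$, reversed from its last passage at $h$, is a Brownian motion from $h$ stopped at $0$. Also, a Bessel process from $x$ avoids $h$ with probability $1-h/x=1-1/H$. These two facts settle $\IBD_L$. The first one settles $\BHP_0$, because $(Y_{-t})_{t\ge0}$ is then a Bessel process by Pitman's theorem~\cite[VI.3]{RY}.

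For $\BHP_\theta$, the time $-\kappa'$ is the hitting time of $-h$ by $X'$. The window is thus a function of $X$ and $X'$, both stopped at $-h$. By Girsanov's formula, each of these stopped paths has density $\e^{\theta h-\theta^2t/2}$ with respect to the driftless one, where $t$ is its duration. The product of the two densities is $\psi(\ell)$.
\end{proof}

\subsection{Bridges}

Let $\beta$ be the boundary process of a quadrangulation or of a Brownian disk. By the \emph{free} process we mean the two-sided random walk with step law $\nu$, or $\sqrt3$ times a two-sided Brownian motion.

\begin{lemma}\label{lem:bridge}
If $\sigma\to\infty$ and $h=o(\sigma)$, then the total variation distance between the laws of $\beta$ and of the free process, both restricted to $[-h,h]$, tends to $0$. Moreover, the variables $\max|\beta|/\sqrt\sigma$, $\sigma>0$, are tight.
\end{lemma}

\begin{proof}
Let $q_t$ be the probability function, or density, of the free process at time $t$. If $i,j\ge0$ and $i+j<\sigma$, then the restriction of $\beta$ to $[-i,j]$ has density
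\[
q_{\sigma-i-j}\big(\beta(-i)-\beta(j)\big)/q_\sigma(0)
\]
with respect to the free process. For $i=j=h$ this tends to $1$ in probability under the free law, by the local limit theorem, since $\beta(-h)-\beta(h)$ is of order $\sqrt h=o(\sqrt\sigma)$. This gives the first claim. On each half of the period the density is bounded uniformly in $\sigma$, so the second claim follows from Kolmogorov's maximal inequality.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\subsection{Couplings (Proposition~\ref{prop:coupling})}

\begin{mdframed}
\textbf{Idea of the proof.} By Lemma~\ref{lem:window}, the two models can be given the same window, and then the same labels on it. When $H$ is large, the window contains a barrier around the root. The barrier lies along the boundary if $L=\infty$, and at a vertex of a long ancestral line if $L<\infty$.
\end{mdframed}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
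We prove (a) and (b) together, in the notation of Section~\ref{sec:window}. By assumption, the two models share $a$, $c$, $h$ and $\mu$.

\medskip\noindent\emph{Step 1: the contours.}
Suppose $L=\infty$. Under $\mu$, the variable $\ell/c^2$ converges in law to the hitting time $\tau$ of $-2H$ by a Brownian motion, and $\E[\psi(\tau)]=1$ because $\E[\e^{-\theta^2\tau/2}]=\e^{-2\theta H}$.

Suppose $L<\infty$. Then $\psi=1-1/H$, and $\ell/c^2$ is tight under $\mu$. For $w_2$ this follows from Donsker's theorem. The duration of $w_1$ has mean $(x^2-\sigma^2)/3=O(c^2)$, because the square of the conditioned walk minus three times the elapsed time is a martingale.

In both cases,
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\int_{\{\ell\le Mc^2\}}\psi(\ell/c^2)\,\mathrm d\mu\ \ge\ 1-1/H.
\]
By Lemma~\ref{lem:window}, we can therefore couple the two contour functions so that their windows are defined and equal with probability at least $1-1/H-o(1)$.

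\medskip\noindent\emph{Step 2: the labels.}
We couple the boundary processes independently of the contours. If $L<\infty$, they have the same law and we take them equal. If $L=\infty$, Lemma~\ref{lem:bridge} allows us to make them agree on $[-h,h]$ with probability $1-o(1)$.

Let $K$ be the arc that runs from $\kappa'$ through $0$ to $\kappa$. We claim that the window determines the relation $\sim$ on $K$, the argument of $\beta$ in~\eqref{eq:W} on $K$, and the conditional law of $Z$ on $K$, by the same rule in both models.

If $L=\infty$, then $w_1$ and $w_2$ describe disjoint families of trees, with indices in $[0,h]$ and $[-h,0]$, and the claim is clear. If $L<\infty$, the models share $\sigma$, so the values of $Y$ on $K$ agree. On the deleted interval $[\kappa,\kappa']$ we have $Y\ge h>\sigma$. Hence $\uY$ is constant there, and both $Y$ and $Y-\uY$ are minimal at $\kappa'$. Deleting this interval thus changes none of the quantities
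\[
\uY_t,\qquad\inf_{[s,t]}Y,\qquad\inf_{[s,t]}(Y-\uY)\qquad(s,t\in K).
\]
These determine $\sim$, the argument of $\beta$, and the covariance of $Z$ in the continuum. In the discrete case they determine the subforest visited during $K$, which contains the ancestors of all its vertices. This proves the claim.

We can now couple the two processes $Z$ so that, with probability at least $1-1/H-o(1)$, the two models have the same window and the same $W$ and $\sim$ on $K$.

\medskip\noindent\emph{Step 3: a barrier.}
Put $\lambda=-(3r+1)a$. We look for a barrier at level $\lambda$ that contains $0$ and lies in $K$.

Let $L=\infty$. Suppose that $\beta(z')\le\lambda$ and $\beta(z)\le\lambda$ for some $-h\le z'<0<z\le h$. Let $J\subset K$ run from the first visit to the index $z'$ to the first visit to the index $z$. At these two times $Y$ reaches a level for the first time. So their labels are $\beta(z')$ and $\beta(z)$, and a class that meets both $J$ and its complement contains an endpoint of $J$. Hence $J$ is a barrier. By Lemma~\ref{lem:bridge} and Donsker's theorem, such $z',z$ exist with probability tending to $1$ as $n\to\infty$ and then $H\to\infty$.

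Let $L<\infty$, and assume that the window is defined. For $\uY_\kappa\le z\le h$, let $v_z$ be the last time before $\kappa$, and $u_z$ the first time after $\kappa$, at which $Y=z$. Then $v_z\sim u_z$, and $Y>z$ strictly between these times. The arc $J_z\subset K$ from $u_z$ through $0$ to $v_z$ is therefore a union of classes. It is a barrier as soon as $W_{v_z}\le\lambda$.

The times $v_z$ trace the ancestral line of $\kappa$. Given $(Y,\beta)$, the process $z\mapsto W_{v_z}$ is thus a random walk with uniform steps in $\{-1,0,1\}$, or a Brownian motion. It starts from a value of $\beta$ and runs for time at least $h-\sigma$. The variables $\max|\beta|/a$ are tight by Lemma~\ref{lem:bridge}, and $(h-\sigma)/c\to H-L$. By Donsker's theorem, the probability that the window is defined but no $J_z$ is a barrier tends to $0$ as $n\to\infty$ and then $H\to\infty$.

In both cases the arc is read off from the window and the labels on $K$. When the coupling succeeds, it is therefore a barrier in both models. By Lemma~\ref{lem:barrier}(b), the two balls of radius $ra$ are then isometric as pointed spaces. Letting $n\to\infty$ and then $H\to\infty$ completes the proof.
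\end{proof}

The coupling shows in passing that $\cX_{L,\theta}$ is a boundedly compact length space for $\theta<\infty$. Indeed, with probability as close to $1$ as we like, any given ball is isometric to the corresponding ball of a Brownian disk.

\subsection{Plane, disks and half-planes (Theorem~\ref{thm:main} for $\theta<\infty$)}

\begin{mdframed}
\textbf{Idea of the proof.} By Proposition~\ref{prop:coupling}(a), it is enough to exhibit one convergent sequence of the given type. We take one whose rescaled volume grows very slowly.
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\theta<\infty$]
Fix $r>0$. For each integer $j\ge1$, put
\[
(\Lambda_j,\sigma_{n,j})=\begin{cases}(L,\ \sigma_n)&\text{if }L<\infty,\\
\big(\theta j+\sqrt j,\ \lceil(\theta j+\sqrt j)c_n\rceil\big)&\text{if }L=\infty.\end{cases}
\]
Let $\bQ_{n,j}$ be a uniform quadrangulation with $\lceil jc_n^2/2\rceil$ inner faces and perimeter $2\sigma_{n,j}$, with distances divided by $a_n$. Theorem~\ref{thm:compact} and Proposition~\ref{prop:coupling}(b) give, in distribution,
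\[
B_r(\bQ_{n,j})\xrightarrow[n\to\infty]{}B_r(\BD_{j,\Lambda_j})\xrightarrow[j\to\infty]{}B_r(\cX_{L,\theta}).
\]
Weak convergence is metrizable, so there is a sequence $j_n\to\infty$ such that $B_r(\bQ_{n,j_n})$ converges in distribution to $B_r(\cX_{L,\theta})$. The rescaled volume and perimeter of $\bQ_{n,j_n}$ are $j_n+o(1)$ and $\Lambda_{j_n}+o(1)$, so this sequence has type $(L,\theta)$. By Proposition~\ref{prop:coupling}(a), $B_r(\bQ_n)$ has the same limit.
\end{proof}

\subsection{Infinite continuum random tree (Theorem~\ref{thm:main} for $\theta=\infty$)}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\theta=\infty$]
Here $L=\infty$. For an integer $H\ge1$, let $h=\lceil Hc_n\rceil$, and let $\Delta_H$ be the maximum of $|Z|$ over the trees with indices in $[-h,h]$. Given their sizes, the trees are uniform labeled trees. By exchangeability, each has mean size $m_n/\sigma_n$. So~\eqref{eq:moment} gives
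\[
\E\big[\Delta_H^4\big]\le C(2h+1)\,\frac{m_n}{\sigma_n}=C(2h+1)\,\frac{c_nT_n}{2L_n}=o(a_n^4).
\]
By Lemma~\ref{lem:bridge} and Donsker's theorem, the linearly interpolated process $\beta(c_n\,\cdot)/a_n$ converges in law, locally uniformly, to $B$, which is $\sqrt3$ times a two-sided Brownian motion. By Skorokhod's theorem we may assume that this convergence is almost sure, and that almost surely $\Delta_H/a_n\to0$ for every $H$. The rest of the argument is deterministic.

Fix $r>0$ and put $\lambda=-(r+1)a_n$. Let $z'<0<z$ be the integers nearest to $0$ at which $\beta\le\lambda$. Choose $H$ such that $B$ goes below $-r-2$ on both $[-H,0]$ and $[0,H]$, and write $\Delta=\Delta_H$. For large $n$ we have $-h\le z'<z\le h$ and $2h<\sigma_n$.

The arc from the last corner of the tree $z'$ to the first corner of the tree $z$ is a barrier at level $\lambda$. By~\eqref{eq:lower} and Lemma~\ref{lem:barrier}(a), every vertex within distance $ra_n$ of the base point lies in a tree with index in $(z',z)$.

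Let $u$ and $v$ be vertices of the trees $i$ and $j$, where $z'<i\le j<z$. We claim that
\begin{equation}\label{eq:tree}
\big|\dgr(u,v)-d_\beta(i,j)\big|\le4\Delta+2.
\end{equation}
The upper bound on $\dgr(u,v)$ follows from~\eqref{eq:upper}. For the lower bound, let $k$ minimize $\beta$ on $[i,j]$. By~\eqref{eq:lower}, it suffices to show that every path from $v$ to $u$ has minimal label at most $\beta(k)+\Delta$. If $k=i$, the label of $u$ already satisfies this bound. If $k>i$, consider the arc from the first corner of the tree $k$ to the first corner of the tree $z$. It is a barrier at level $\beta(k)$, since $\beta(z)\le\lambda<\beta(k)$. It contains the corners of $v$ and none of those of $u$, so Lemma~\ref{lem:barrier}(a) applies. This proves~\eqref{eq:tree}.

Let $\cR_n$ pair each vertex of each tree $i\in(z',z)$ with the classes in $\R/\{d_B=0\}$ of all $t$ such that $\lfloor c_nt\rfloor=i$. This relation matches the base points and covers $B_r(\bQ_n)$. For large $n$ it also covers the ball of radius $r$ in the tree. Indeed, $d_B(0,t)\le r$ forces $B\ge-r$ between $0$ and $t$, whence $|t|<H$ and $z'<\lfloor c_nt\rfloor<z$. By~\eqref{eq:tree} and the uniform convergence to $B$, the distortion of $\cR_n$ in rescaled units tends to $0$. We conclude by~\eqref{eq:GH}.
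\end{proof}

\subsection{Brownian disk and $\UIHPQ$ limits (Corollary~\ref{cor})}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $r>0$. By Theorem~\ref{thm:compact}, for each $n$ there is a rescaled uniform quadrangulation, with scaling factor at least $n$, with the following two properties. Its rescaled volume and perimeter are within a factor $1+1/n$ of $T_n$ and $L_n$. The law of its ball of radius $r$ is within Prokhorov distance $1/n$ of the law of $B_r(\BD_{T_n,L_n})$. These quadrangulations have type $(L,\theta)$, so Theorem~\ref{thm:main} gives the first claim.

For the second, choose $\sigma_n\ge na_n^2$ and then $m_n\ge na_n^2\sigma_n$ so large that the balls of radius $ra_n$ in $Q_{m_n}^{\sigma_n}$ and in the $\UIHPQ$ have laws within $1/n$ in total variation. The resulting sequence has type $(\infty,0)$, and Theorem~\ref{thm:main} applies again.
\end{proof}

\end{document}
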